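# Bounded expansion and neighbourhood complexity: a short proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reidl, Sánchez Villaamil and Stavropoulos proved that a graph class has bounded expansion if and only if it has bounded neighbourhood complexity. Earlier proofs rely on another characterisation of bounded expansion, by weak colouring numbers or by centred colourings. We prove both directions directly from the definitions. The forward direction uses a repeated greedy packing of paths and the pigeonhole principle. The converse uses a greedy assignment and one random sample. In both directions we obtain better bounds between the two parameters than the earlier proofs give.

## 1. Introduction

Graphs are finite, simple and non-empty. We write $|H|$ and $\|H\|$ for the numbers of vertices and edges of $H$. Logarithms have base 2.

Write $H\le_\ell G$ if $G$ contains a subdivision of $H$ in which every edge is replaced by a path of length at most $\ell$. Put
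$$d_\ell(G)=\max\{\|H\|/|H| : H\le_\ell G\}.$$
In the usual notation, $d_\ell=\widetilde\nabla_{(\ell-1)/2}$. As in [14], a class has *bounded expansion* if every $d_\ell$ is bounded on it.

Let $N_G^r[v]$ be the set of vertices at distance at most $r$ from $v$ in $G$. The sets $N^r_G[v]\cap X$ are the *$r$-traces* of $G$ on $X$. The *$r$-neighbourhood complexity* of $G$ is
$$\nu_r(G)=\max_{F\subseteq G,\ \emptyset\ne X\subseteq V(F)}\frac{|\{N^r_F[v]\cap X: v\in V(F)\}|}{|X|}.$$

**Theorem 1** (Reidl, Sánchez Villaamil and Stavropoulos [14]). *A graph class has bounded expansion if and only if every $\nu_r$ is bounded on it.*

### Previous proofs

The paper [14] proves the forward direction twice, through centred colourings and through weak colouring numbers. The simplest complete proof we know follows the second route and has three stages.

1. The densities $d_\ell$ bound the admissibility numbers (Grohe et al. [9, §3], building on Dvořák [5]).
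2. The admissibility numbers bound the weak colouring numbers [5, 11].
3. The weak colouring number $\mathrm{wcol}_{2r}$ bounds $\nu_r$ [14]. Joret and Rambaud [10, §3] streamlined this stage; see also [1].

The third stage is short, but it needs the first two, which together prove a theorem of Zhu [15]. For fixed $r$, the chain gives $\log \nu_r=O(1+d_{4r-1}^{\,6r})$.

For the converse, the main work is to bound the average degree. In [14], a lemma from [13] and an analysis of twin classes give $d_1=O(\nu_1^4\log^2\nu_1)$. Alternatively, one can quote the theorem that a graph of large average degree contains the 1-subdivision of a graph of large average degree [4].

### What is new

We give self-contained proofs of the following two inequalities. Since $\nu_0\le 2$ for every graph, they imply Theorem 1.

**Proposition A.** *Let $r\ge1$ and $k\ge2$ be integers. If $d_{2r}(G)<k/2$, then*
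$$\nu_r(G)\le 2(r+2)^k(rk)^{(2k+1)r}.$$

**Proposition B.** *For every graph $G$ and every integer $\ell\ge1$,*
$$d_\ell(G)\le 16\,\nu_1(G)\log\bigl(4\nu_1(G)\bigr)+\sum_{j=2}^{\ell}\nu_{\lceil j/2\rceil}(G).$$

The main simplification is Lemma 2. Together with a count of cliques, it replaces all three stages above. No colouring number, or any other characterisation of bounded expansion, is used. Sections 2 and 3 contain the whole proof and quote nothing beyond Chebyshev's inequality.

The bounds also improve. For fixed $r$, Proposition A bounds $\log\nu_r$ by a nearly linear function of the density, instead of a polynomial of degree $6r$. Proposition B replaces $\nu_1^4\log^2\nu_1$ by the optimal order $\nu_1\log\nu_1$. We bypass the intermediate inequalities of [14] in terms of colouring numbers, and do not claim to improve those.

Several ingredients are borrowed.

- A single maximal packing of short paths is used in [9].
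- Counting 1-traces through cliques of a shallow minor is due to Gajarský et al. [8].
- Enlarging $X$ by a constant factor resembles the closure lemma of Drange et al. [2].
- Recovering a trace from the distances to a small set comes from [14], as does the midpoint argument that ends Section 3.
- Sampling and greedy assignment are a standard way of finding dense 1-subdivisions; compare [4]. We assign arbitrary subsets instead of pairs.

The new idea is to iterate the packing and to show that each trace is described by a single clique in one of the first few rounds.

## 2. Bounded expansion gives few traces

Fix a graph $G$, an integer $r\ge 1$ and a non-empty set $X\subseteq V(G)$. A *$Y$-path* is a path with two distinct ends in $Y$ and no inner vertex in $Y$. It may be a single edge.

Put $X_0=X$. For $i=0,1,2,\dots$, choose a maximal family $\mathcal P_i$ of internally disjoint $X_i$-paths of length at most $2r$, no two with the same pair of ends. Then:

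- let $H_i$ be the graph on $X_i$ whose edges are these pairs of ends;
- let $X_{i+1}$ consist of $X_i$ and all vertices of the paths in $\mathcal P_i$.

Clearly $H_i\le_{2r}G$. Maximality gives the following property.

> $(*)$ If distinct $s,t\in X_i$ are joined by a path of length at most $2r$ with no inner vertex in $X_{i+1}$, then $st\in E(H_i)$.

Indeed, otherwise that path could be added to $\mathcal P_i$.

**Lemma 2.** *Suppose that no $H_i$ has a clique on $k+1$ vertices. Then for every $v\in V(G)$ there are an index $i\le(2k+1)r$ and a possibly empty clique $K$ of $H_i$, with $K\subseteq N_G^r[v]$, such that*
$$N_G^r[v]\cap X=\bigcup_{s\in K}\Bigl(N_G^{\,r-\operatorname{dist}_G(v,s)}[s]\cap X\Bigr).\tag{1}$$

*Proof.* Fix a breadth-first search tree rooted at $v$. Take one token for each $x\in N_G^r[v]\cap X$. At time $i$, the token of $x$ sits on the first vertex of $X_i$ along the tree path from $v$ to $x$. As $X_i$ grows, tokens can only move towards $v$, and tokens that meet stay together. Say that a token *rests at time $i$* if it has the same position at times $i$ and $i+1$. We make two observations.

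**(a)** *The positions of the tokens resting at time $i$ form a clique of $H_i$.* If $s$ is such a position, the tree path from $v$ to $s$ meets $X_{i+1}$ only in $s$. So the tree path between two such positions has length at most $2r$ and no inner vertex in $X_{i+1}$. Now apply $(*)$.

**(b)** *Any $q$ tokens rest simultaneously at least once among any $qr+1$ consecutive times.* This holds because each token moves at most $r$ times.

Let $m=(k+1)r$. Suppose that some $k+1$ tokens have distinct positions at time $m$. By (b), they all rest at some time $i\le m$. Their positions are distinct then too, since tokens that meet stay together. By (a), $H_i$ has a clique on $k+1$ vertices, a contradiction.

So at most $k$ positions are occupied at time $m$. Choose one token on each. By (b), the chosen tokens all rest at some time $i$ with $m\le i\le m+kr=(2k+1)r$. Every other token travels with a chosen one, so all tokens rest at time $i$. By (a), their positions form a clique $K$ of $H_i$.

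Each $x\in N_G^r[v]\cap X$ has its token on a shortest path from $v$ to $x$, which gives "$\subseteq$" in (1). The triangle inequality gives "$\supseteq$". ∎

**Proof of Proposition A.** The hypothesis passes to subgraphs, so it suffices to count the $r$-traces of $G$ itself on $X$.

Every subgraph of $H_i$ has average degree less than $k$. By repeatedly removing a vertex of minimum degree, we can order $X_i$ so that each vertex has at most $k-1$ later neighbours in $H_i$. Every clique of $H_i$ therefore lies in one of $|X_i|$ sets of size at most $k$, each consisting of a vertex and its later neighbours. In particular, Lemma 2 applies.

By (1), a trace is determined by a clique $K$ together with a label in $\{0,\dots,r\}$ on each vertex of $K$. In one of the sets above, each vertex is either labelled or left out. So $H_i$ has at most $(r+2)^k|X_i|$ labelled cliques. Moreover,
$$|X_{i+1}|\le |X_i|+(2r-1)\|H_i\|\le\Bigl(1+(2r-1)\tfrac k2\Bigr)|X_i|\le rk\,|X_i|.$$
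Hence the number of traces is at most
$$\sum_{i=0}^{(2k+1)r}(r+2)^k(rk)^i|X|\le 2(r+2)^k(rk)^{(2k+1)r}|X|.\qquad ∎$$

## 3. Few traces give bounded expansion

**Lemma 3.** *Let $\nu=\nu_1(G)$. Every subgraph $F$ of $G$ has a vertex of degree less than $16\nu\log(4\nu)$. Consequently $d_1(G)\le16\nu\log(4\nu)$.*

*Proof.* Let $k=\lfloor 2\log(4\nu)\rfloor$. Since $\nu\ge1$, we have $k\ge4$, and so $2^{k/2}\ge k$. Also $2^{k/2}>\nu$. Thus $2^k>\nu k$.

For $X\subseteq V(F)$, let $B(X)$ be the set of vertices of $F$ outside $X$ that have at least $k$ neighbours in $X$. We claim that
$$|B(X)|\le\nu|X|.\tag{2}$$
We may assume that $X\neq\emptyset$. Go through the vertices $b\in B(X)$ in turn. Whenever possible, assign to $b$ a set $S_b\subseteq N_F(b)\cap X$ that has not been assigned before. Let $F'$ be the spanning subgraph of $F$ that keeps only the edges from each such $b$ to $S_b$. Every assigned set is a 1-trace of $F'$ on $X$.

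Suppose that some $b$ received no set, and let $S$ consist of $k$ of its neighbours in $X$. Then every subset of $S$ has been assigned. So $F'$ has $2^k>\nu|S|$ traces on $S$, which is impossible. Hence the vertices of $B(X)$ all receive sets, these sets are distinct, and (2) follows.

Now suppose that $F$ has minimum degree at least $8\nu k$. Put each vertex into $X$ independently with probability $1/(4\nu)$. The number of neighbours of a given vertex in $X$ has mean $\mu\ge2k\ge8$ and variance at most $\mu$. By Chebyshev's inequality, it is less than $k$ with probability at most $4/\mu\le1/2$. Independently, the vertex lies outside $X$ with probability at least $3/4$. Therefore
$$\mathbb E|B(X)|\ge\tfrac38|F|>\tfrac14|F|=\nu\,\mathbb E|X|,$$
contradicting (2).

So $F$ has a vertex of degree less than $8\nu k\le16\nu\log(4\nu)$. Deleting such vertices one at a time gives the bound on $d_1(G)$. ∎

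**Proof of Proposition B.** Let $H\le_\ell G$, and fix a corresponding subdivision in $G$ with set $X$ of branch vertices. Let $e_j$ be the number of edges of $H$ replaced by paths of length exactly $j$. Lemma 3 gives $e_1\le16\nu_1(G)\log(4\nu_1(G))\,|X|$.

For $j\ge2$, let $F_j$ be the subgraph formed by $X$ and the paths of length $j$. Choose a middle vertex on each of these paths. In $F_j$, it is within distance $\lceil j/2\rceil$ of both ends of its path, and at distance more than $j$ from every other vertex of $X$. So its $\lceil j/2\rceil$-trace on $X$ is exactly the pair of ends. These pairs are distinct, and hence $e_j\le\nu_{\lceil j/2\rceil}(G)\,|X|$.

Sum over $j$ and divide by $|X|=|H|$. ∎

This completes the proof of Theorem 1.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### Sharpness

For fixed $r$, Proposition A gives $\log\nu_r=O(k\log k)$. This is optimal up to the factor $\log k$. To see this, take a set $X$ of size $t\ge2$. For each subset of $X$, add a new vertex and join it to each element of that subset by a new path of length $r$. The resulting graph has treewidth at most $t$, so $d_{2r}\le t$. On the other hand, $\nu_r\ge2^t/t$.

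Lemma 3 is optimal up to a constant factor. Let $n\ge2$ be a power of two. A subgraph of $K_n$ has at most $\min(2^{|X|},n)$ traces on a set $X$. Hence $\nu_1(K_n)\le n/\log n$, whereas $d_1(K_n)=(n-1)/2$.

The radii in the two propositions also match. For each $r\ge1$, they show that $d_{2r}$ is bounded on a class if and only if $\nu_1,\dots,\nu_r$ are.

### Nowhere dense classes

A class $\mathcal C$ is *nowhere dense* if for every $\ell$ there is a $k$ such that $K_{k+1}\not\le_\ell G$ for all $G\in\mathcal C$. It was asked in [14] whether such classes have almost linear neighbourhood complexity. Eickmeyer et al. [6] proved that they do, using weak colouring numbers, model-theoretic stability and the Sauer–Shelah lemma. See [7] for a recent generalisation.

Lemma 2 gives a short proof of this too, because its number of rounds depends only on $r$ and the clique bound. We need one standard fact [3, 12]: if $\mathcal C$ is nowhere dense, then for all $\ell$ and $\varepsilon>0$ there is a $c$ such that $\|H\|\le c|H|^{1+\varepsilon}$ whenever $H\le_\ell G\in\mathcal C$.

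**Corollary 4** (Eickmeyer et al. [6]). *Let $\mathcal C$ be nowhere dense, $r\ge1$ and $\delta>0$. Every subgraph of a member of $\mathcal C$ has $O_{\mathcal C,r,\delta}(|X|^{1+\delta})$ distinct $r$-traces on each non-empty vertex set $X$.*

*Proof.* Take $k$ from the definition with $\ell=2r$, and put $T=(2k+1)r$. Fix $\varepsilon>0$ and the corresponding $c$. Run the construction of Section 2 in the given subgraph. Then $|X_{i+1}|\le(1+2rc)|X_i|^{1+\varepsilon}$, so
$$n:=|X_T|=O\bigl(|X|^{(1+\varepsilon)^T}\bigr).$$
For $i\le T$, the graph $H_i$ has an ordering in which each vertex has at most $2cn^\varepsilon$ later neighbours. Its cliques have at most $k$ vertices, so there are $O(n^{1+k\varepsilon})$ of them. Each has at most $(r+1)^k$ labellings. By Lemma 2, the number of traces is
$$O\bigl(|X|^{(1+\varepsilon)^T(1+k\varepsilon)}\bigr).$$
Since $k$ and $T$ do not depend on $\varepsilon$, the exponent is at most $1+\delta$ for small enough $\varepsilon$. ∎

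## References

1. L. Beaudou, J. Bok, F. Foucaud, D. A. Quiroz, J.-F. Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895.
2. P. G. Drange et al. Kernelization and sparseness: the case of Dominating Set. *STACS 2016*.
3. Z. Dvořák. *Asymptotical structure of combinatorial objects*. PhD thesis, Charles University, 2007.
4. Z. Dvořák. On forbidden subdivision characterizations of graph classes. *European J. Combin.* 29 (2008).
5. Z. Dvořák. Constant-factor approximation of the domination number in sparse graphs. *European J. Combin.* 34 (2013).
6. K. Eickmeyer, A. C. Giannopoulou, S. Kreutzer, O. Kwon, M. Pilipczuk, R. Rabinovich, S. Siebertz. Neighborhood complexity and kernelization for nowhere dense classes of graphs. *ICALP 2017*. arXiv:1612.08197.
7. J. Dreier, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941.
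8. J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *J. Comput. System Sci.* 84 (2017).
9. M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, K. Stavropoulos. Coloring and covering nowhere dense graphs. *SIAM J. Discrete Math.* 32 (2018). arXiv:1602.05926.
10. G. Joret, C. Rambaud. Neighborhood complexity of planar graphs. *Combinatorica* 44 (2024). arXiv:2302.12633.
11. H. A. Kierstead, D. Yang. Orderings on graphs and game coloring number. *Order* 20 (2003).
12. J. Nešetřil, P. Ossona de Mendez. On nowhere dense graphs. *European J. Combin.* 32 (2011).
13. J. Nešetřil, P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms*. Springer, 2012.
14. F. Reidl, F. Sánchez Villaamil, K. Stavropoulos. Characterising bounded expansion by neighbourhood complexity. *European J. Combin.* 75 (2019). arXiv:1603.09532.
15. X. Zhu. Colouring graphs with bounded generalized colouring number. *Discrete Math.* 309 (2009).
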